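\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\RT}{\mathit{RT}}
\newcommand{\tmin}{t_{\min}}
\newcommand{\taumax}{\tau_{\max}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\pagestyle{headings}

\title{The resource threshold of workflow nets:\\
exact complexity and polylogarithmic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Workflow nets model processes whose tasks may run concurrently and are carried
out by resources, such as people or processors. The resource threshold of a
workflow is the least number of resources with which every run can be completed
as quickly as with an unlimited supply. Meyer, Esparza and V\"olzer showed that
computing it is NP-hard, and replaced it by an upper bound that can be off by a
linear factor. For workflows with loops they gave no algorithm for the threshold
itself.

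We show that the threshold is computable, and that deciding whether it is at
most $k$ is EXPSPACE-complete for sound free-choice workflow nets. For
deterministic workflows with $n$ tasks of duration at most $\taumax$, we give a
randomized polynomial-time algorithm with approximation ratio
$O(\log^4 n\cdot\log(n\taumax))$. It handles arbitrary precedence constraints
and time lags, and always meets the deadline exactly. Under a standard
complexity assumption, a polylogarithmic loss is unavoidable.
\end{abstract}

\section{Introduction}

A \emph{workflow} arranges tasks by means of sequencing, choices, loops and
parallel branches. Its standard formal model is the \emph{free-choice workflow
net}, which captures the control flow of languages like BPMN~\cite{FFV15}. Each
task has a duration, and occupies one \emph{resource} while it is executed.

Meyer, Esparza and V\"olzer~\cite{MEV18} asked how many resources are needed to
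execute every run of a workflow without losing any time, and called this number
the \emph{resource threshold}. They proved that computing it is NP-hard already
for \emph{deterministic} workflows, which have no choices and correspond to
marked graphs. They then turned to the \emph{concurrency threshold}
of~\cite{BVT16}, the largest number of tasks that can be active together. The
two numbers can be far apart. Consider a workflow that forks into a chain of $m$
unit tasks and $m$ further, unrelated unit tasks. Its concurrency threshold is
$m+1$, yet two resources finish it in the optimal time $m$. This leaves two
questions. Can the resource threshold be computed at all? And can it be
approximated efficiently, at least for deterministic workflows?

The first question is not routine. A workflow with loops has infinitely many
runs, and a scheduler may postpone an unbounded number of tasks, so it is not a
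finite-state device. We show that a hardest run can be chosen so that only
exponentially many tasks can be postponed at any time. This yields an
exponential-space algorithm, and we prove a matching lower bound: the problem is
EXPSPACE-complete for sound free-choice workflow nets
(Theorem~\ref{thm:expspace}). By comparison, many questions about these nets are
solvable in polynomial time~\cite{DE95,Aalst97}, and most questions about
arbitrary 1-safe nets in polynomial space~\cite{Esparza98}.

The second question is an old one in scheduling: find the fewest processors on
which a task graph meets a deadline. Hu~\cite{Hu61} solved it for unit tasks
forming a tree, and Fern\'andez and Bussell~\cite{FB73} gave bounds for general
graphs. If the deadline exceeds the critical path by a factor $1+\varepsilon$,
list scheduling~\cite{Graham66} has ratio $O(1/\varepsilon)$, but this says
nothing when no time may be lost. Guarantees for hard deadlines are known when
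the tasks are independent and have fixed time windows. There, the ratio
$O(\sqrt{\log n/\log\log n})$ of Chuzhoy et al.~\cite{CGKN04} was recently
improved to $O((\log n/\log\log n)^{1/3})$ by Yaw~\cite{Yaw26}. We know of no
earlier polylogarithmic guarantee for general precedence constraints and a hard
deadline.

We give an algorithm with ratio $O(\log^4 n\cdot\log(n\taumax))$, which also
allows minimal and maximal time lags between tasks (Theorem~\ref{thm:approx}).
The main idea is that the slacks of a schedule define a metric on the tasks, and
that adding any Lipschitz function to the start times preserves all timing
constraints. We use linear programming to find start times for which no small
ball of this metric is crowded, and then add a random Lipschitz function. The
method draws on spreading metrics~\cite{ENRS00}, Feige's bandwidth
algorithm~\cite{Feige00}, random delays~\cite{LMR94,SSW94}, and the metric
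Ramsey theorem of Mendel and Naor~\cite{MN07}. We also show that a ratio of
$(\log n)^{1/5-\varepsilon}$ is impossible under a standard assumption, even if
all tasks have unit duration (Theorem~\ref{thm:hard}).

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:exact} determines the
complexity of the threshold, Section~\ref{sec:approx} treats its approximation,
and Section~\ref{sec:concl} lists open problems. Two proofs are deferred to the
Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsubsection{Petri nets.}
A \emph{Petri net} $(P,T,F)$ has places $P$, transitions $T$ and arcs
$F\subseteq(P\times T)\cup(T\times P)$. Firing a transition takes a token from
each of its input places and puts one on each of its output places. A net is a
\emph{marked graph} if every place has at most one input and one output
transition. It is \emph{free-choice} if any two places have equal or disjoint
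sets of output transitions.

\subsubsection{Workflow nets.}
We follow~\cite{MEV18}. A \emph{workflow net} has a set $I$ of places without
incoming arcs and a set $O$ of places without outgoing arcs, and every node lies
on a path from $I$ to $O$. The initial marking $M_I$ and the final marking $M_O$
put one token on each place of $I$ and of $O$, respectively. The net is
\emph{sound} if $M_O$ is reachable from every reachable marking, no other
reachable marking has $|O|$ or more tokens in $O$, and every transition can fire
in some reachable marking.

All nets in this paper are \emph{1-safe}: no reachable marking has two tokens on
one place. For sound free-choice workflow nets this is automatic
(see~\cite{MEV18}). Every place $p$ has a duration $\tau(p)\in\mathbb N$,
written in binary, and $\taumax$ is the largest duration.

\subsubsection{Runs.}
A firing sequence from $M_I$ to $M_O$ defines an acyclic graph $\Pi$, called a
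\emph{run}. Its nodes are the \emph{events} (the firings) and the \emph{tokens}
that exist at some point of the sequence. Each event has an arc from every token
it consumes and to every token it produces. We write $z\prec z'$ if there is a
nonempty path from $z$ to $z'$. We use two standard facts about 1-safe nets.
\begin{description}
\item[(R1)] Every ordering of the events that is compatible with $\prec$ is a
firing sequence, and defines the same run.
\item[(R2)] The tokens of any one place are totally ordered by $\prec$.
\end{description}

\subsubsection{Schedules and the resource threshold.}
A token inherits the duration of its place. Tokens of positive duration are
\emph{tasks}. A \emph{schedule} of $\Pi$ gives every task $x$ a start time
$f(x)\in\mathbb N$, such that $x\prec y$ implies $f(x)+\tau(x)\le f(y)$. The
task occupies the \emph{slots} $f(x),\dots,f(x)+\tau(x)-1$. The \emph{load} of
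$f$ is the largest number of tasks occupying one slot, and its \emph{makespan}
is the largest value of $f(x)+\tau(x)$.

The least possible makespan $\tmin(\Pi)$ is the largest total duration of a path
of $\Pi$. The \emph{resource threshold} $\RT(\Pi)$ is the least load of a
schedule with makespan $\tmin(\Pi)$, and $\RT(N)$ is the maximum of $\RT(\Pi)$
over all runs of $N$. By (R2), $\RT(N)\le|P|$.

For a token or event $z$, let $e(z)$ be the largest total duration of a path
strictly before $z$. Let $l(z)$ be $\tmin(\Pi)$ minus the largest total duration
of a path strictly after $z$. Starting every task $x$ at $e(x)$ gives the
\emph{earliest schedule}. In every schedule of makespan $\tmin(\Pi)$, a task $x$
starts no earlier than $e(x)$ and finishes no later than $l(x)$.

\subsubsection{Tracks and blocks.}
Both of our reductions use the following nets. A \emph{track} is a sequence of
\emph{layers}, numbered from $0$. A layer consists of one \emph{basic} place and
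any number of \emph{extra} places, all of duration $1$. Between two consecutive
layers there is one transition, which consumes from all places of the first and
produces into all places of the second. A \emph{block} starts several tracks
with one transition and joins them with another.

If a block starts at time $t$ and a task of layer $i$ occupies slot
$t+i+\delta$, we call $\delta$ its \emph{delay}. Delays never decrease from one
layer of a track to the next. If the block ends by time $t+D$, the delays on a
track with $\Lambda$ layers lie between $0$ and $D-\Lambda$.

\section{Resource threshold is EXPSPACE-complete}\label{sec:exact}

\begin{theorem}\label{thm:expspace}
The following problem is EXPSPACE-complete:
\begin{quote}
{\bf Given}: A sound free-choice workflow net $N$, and a number $k$.\\
{\bf Decide}: Is $\RT(N)$ at most $k$?
\end{quote}
The upper bound holds for all 1-safe workflow nets. The lower bound holds even
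if all durations are $0$ or $1$.
\end{theorem}

\subsection{Runs of exponential width suffice}

A task $x$ is \emph{open} at time $t$ if $e(x)\le t<l(x)$. The \emph{width} of a
run is the largest number of tasks open at one time. Width is unbounded in
general, for example when one of two parallel loops is iterated much more often
than the other. But then the shorter loop can be iterated further without
changing $\tmin$, which only makes the run harder to schedule. The next lemma
applies this observation to arbitrary 1-safe nets. Put
\[
m=|P|,\qquad \Delta=(2^m+1)\taumax,\qquad B=m+m(m\Delta+2^m).
\]

\begin{lemma}\label{lem:width}
If $\RT(N)>k$, then $N$ has a run $\Pi$ of width at most $B$ with $\RT(\Pi)>k$.
\end{lemma}

\begin{proof}
Fix a run with threshold above $k$, and let $D$ be its least makespan. Among all
runs with threshold above $k$ and least makespan $D$, choose a run $\Pi$ with as
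many tasks as possible. This is possible because, by (R2), such runs have at
most $mD$ tasks. We show that $\Pi$ has width at most $B$.

Call an event \emph{productive} if it produces a task. Fix a time $t$, and let
$L$ be the set of events $u$ with $l(u)\le t$. This set is downward closed. A
task that is open at $t$ is not consumed by an event of $L$. So either it
belongs to the marking reached by firing $L$, which has at most $m$ tokens, or
it is produced by an event $u\notin L$ with $e(u)\le t$. By (R2), at most $m$
tasks share a value of $e$. Hence at most $m\Delta$ productive events satisfy
$t-\Delta<e(u)\le t$. Since an event produces at most $m$ tasks, it suffices to
prove that the set
\[
U=\{u \mid e(u)\le t-\Delta \text{ and } l(u)>t\}
\]
contains at most $2^m$ productive events.

Suppose it contains more. By (R1) we can fire first the events of $L$ with
$e(u)\le t-\Delta$, then those of $U$, and then the rest. Two of the markings
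reached right after the first $2^m+1$ productive events of $U$ coincide. So
$\Pi$ is defined by a sequence $\pi\sigma\pi'$, where $\sigma$ leads from a
marking $M$ back to $M$, consists of events of $U$, and has between $1$ and
$2^m$ productive events. Let $\Pi'$ be the run defined by
$\pi\sigma\sigma'\pi'$, where $\sigma'$ is a second copy of $\sigma$.

Call a place \emph{touched} if it is marked in $M$ and $\sigma$ consumes from
it. After $\pi\sigma$, the token on a touched place is one produced by $\sigma$.
In $\Pi'$ this token is consumed by $\sigma'$. An event of $\pi'$ that consumed
it in $\Pi$ now consumes a token of the same place produced by $\sigma'$, which
is causally later by (R2). All other arcs of $\Pi$ are also arcs of $\Pi'$.
Therefore every schedule of $\Pi'$ restricts to a schedule of $\Pi$.

Now consider a maximal path of $\Pi'$. If it contains no event of $\sigma'$, it
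is a path of $\Pi$. Otherwise, let $u_1$ and $u_2$ be its first and last event
in $\sigma'$, and split it into three parts.
\begin{itemize}
\item The part before $u_1$ ends with a token produced by $\sigma$. Its duration
is at most $t-\Delta+\taumax$.
\item The tokens between $u_1$ and $u_2$ are produced by $\sigma'$. Their total
duration is at most $2^m\taumax$.
\item The part after $u_2$ is a copy of a path of $\Pi$ that starts at the event
of $\sigma$ corresponding to $u_2$. Its duration is less than $D-t$.
\end{itemize}
The sum is less than $D$. So $\tmin(\Pi')=D$, and hence
$\RT(\Pi')\ge\RT(\Pi)>k$. But $\Pi'$ has more tasks than $\Pi$, a contradiction.
\qed
\end{proof}

\subsection{The threshold can be computed in exponential space}

We guess a run from left to right while tracking all of its schedules. To forget
a task $x$ we need to know that its deadline $l(x)$ has passed, and $l(x)$
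depends on the future. So we also guess a \emph{closing time}
$c(x)\le\tmin(\Pi)$ for each task, subject to a rule that can be checked
locally:
\begin{description}
\item[(C)] Either $c(x)=\tmin(\Pi)$, or some task $y\succ x$ satisfies
$e(y)\le c(x)$ and $c(y)=c(x)+\tau(y)$.
\end{description}
The function $c=l$ obeys (C): take for $y$ the first task on a longest path
after $x$. Conversely, (C) implies $c\ge l$, by induction starting from the
causally maximal tasks, since $c(x)=c(y)-\tau(y)\ge l(y)-\tau(y)\ge l(x)$. So
for every $c$ obeying (C), we have $\RT(\Pi)\le k$ iff some schedule of load at
most $k$ finishes every task $x$ by time $c(x)$.

\begin{proposition}\label{prop:upper}
For 1-safe workflow nets, whether $\RT(N)\le k$ can be decided in exponential
space.
\end{proposition}

\begin{proof}
By Savitch's theorem, it suffices to give a nondeterministic exponential-space
procedure that accepts iff $\RT(N)>k$. The procedure works in rounds
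$t=0,1,2,\dots$, without recording $t$. A task $x$ is \emph{stored} from round
$e(x)$ to round $c(x)$. The procedure rejects if more than $B+m$ tasks are
stored at once. It maintains the following data.
\begin{itemize}
\item The current marking. For each of its tokens, it records the time the token
still needs in the earliest schedule, or the fact that it finished before $t$.
\item The stored tasks, with their places and their causal order, and for each
token of the current marking the stored tasks that precede or equal it.
\item The set of \emph{states} reached at time $t$ by partial schedules that
have load at most $k$ and meet all closing times so far. A state tells for how
long each stored task has been executed.
\end{itemize}
Round $t$ has three steps.
\begin{enumerate}
\item Guess the events $u$ with $e(u)=t$, one at a time. A transition may be
fired if all its input tokens have finished in the earliest schedule, at least
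one of them exactly at $t$. Store the new tasks. The predecessors of a new token
are obtained from those of the consumed tokens.
\item Guess the stored tasks $x$ with $c(x)=t$. For each of them choose a stored
witness $y\succ x$ for (C), and start a timer that enforces $c(y)=t+\tau(y)$.
Discard the states in which one of these tasks $x$ is unfinished, and remove
these tasks from the store.
\item Advance each state by one slot in all possible ways. Running tasks
continue, a stored task may start if its predecessors are finished, and at most
$k$ tasks may run.
\end{enumerate}
Step 3 has all the information it needs: tasks that are not yet stored cannot
start, and removed tasks are finished in every remaining state.

The first time that, after Step 1, the marking is $M_O$ and all its tokens have
finished, we have guessed a run $\Pi$ and $t=\tmin(\Pi)$. The procedure then
closes all stored tasks, rejecting if this violates a timer. It accepts iff
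there is no state in which all of them are finished. By the discussion of (C),
acceptance implies $\RT(\Pi)>k$. Conversely, if $\RT(N)>k$, the procedure
accepts by guessing the run of Lemma~\ref{lem:width} and $c=l$. In that case it
stores only the tasks open at $t-1$ and at most $m$ new ones.

By (R2), the tasks of one place are executed in order. So a state is determined
by giving, for each place, the number of its finished stored tasks and the
progress of the next one. There are thus at most $((B+m+1)\taumax)^m$ states.
This number and $B$ are exponential in the size of $N$, so all data fit into
exponential space. \qed
\end{proof}

\subsection{Two parallel loops make the problem EXPSPACE-hard}

A \emph{succinct automaton} over an alphabet $\Sigma$ has disjoint vectors of
Boolean variables $x,y,x'$, where $x$ and $x'$ have the same length $r$. For
each $a\in\Sigma$ it has a formula $\varphi_a(x,y,x')$ in conjunctive normal
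form, with one to three distinct literals per clause. Its states are the
elements of $\{0,1\}^r$. There is an $a$-transition from $q$ to $q'$ if
$\varphi_a(q,y,q')$ is satisfiable. The automaton \emph{reads} a word if some
path from the state $0^r$ is labeled by it. The following is a variant of a
classical result of Meyer and Stockmeyer~\cite{MS72}. The Appendix contains a
proof.

\begin{lemma}\label{lem:succinct}
It is EXPSPACE-hard to decide whether a succinct automaton reads all words.
\end{lemma}

In our reduction the run chooses a word, and the schedule chooses a path of the
automaton by delaying false literals. Delays cannot carry information through
the join at the end of a loop iteration. We therefore use two loops, shifted by
half an iteration, which hand the state back and forth by competing for
resources.

\begin{proposition}\label{prop:lower}
From a succinct automaton one can construct in polynomial time a sound
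free-choice workflow net $N$ with durations in $\{0,1\}$ and a number $k$, such
that $\RT(N)\le k$ iff the automaton reads all words.
\end{proposition}

\begin{proof}
Let $V$ be the set of all variables, and put $M=4|V|+3$ and $k=4M-1$. Add a
letter $0\notin\Sigma$ with $\varphi_0=\bigwedge_i\neg x_i'$. The \emph{link
clauses} are $\neg x_i'\vee x_i$ and $x_i'\vee\neg x_i$ for $1\le i\le r$. In
them, $x_i'$ will refer to the previous step of the automaton.

\smallskip\noindent\emph{The blocks.}
For each $a\in\Sigma\cup\{0\}$ we list a sequence of \emph{tests}, numbered from
$0$: first a guess test for each variable, then a test for each link clause, and
then a test for each clause of $\varphi_a$. The first two parts are the same for
all $a$. Let $E$ be twice the length of the longest list. The block $N_a$ has a
\emph{clock} track with $2E$ layers, and one track with $2E-1$ layers for each
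literal over $V$. Test number $q$ adds extra places as follows.
\begin{itemize}
\item The guess test for $v$ adds $M$ places to layer $2q$ of each of the tracks
$v$ and $\neg v$, and $2M$ places to layer $2q$ of the clock.
\item The test for a link clause $z'\vee z$, where $z'$ is the literal over
$x'$, adds $M$ places to layer $2q$ of track $z$, $M$ places to layer $E+2q$ of
track $z'$, and $2M$ places to layer $2q+1$ of the clock.
\item The test for a clause of $\varphi_a$ with $c$ literals adds $M$ places to
layer $2q$ of each of their tracks, and $(4-c)M$ places to layer $2q+1$ of the
clock.
\end{itemize}

\noindent\emph{The net.}
A \emph{loop} is a place of duration $0$ whose token can either exit, or pass
through a copy of a block $N_a$ with $a\in\Sigma$ and return. The net $N$ forks
into two threads and finally joins them. The first thread executes $N_0$ and
then a loop. The second executes a chain of $E$ unit tasks, a loop, and another
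such chain. All connecting places have duration $0$. The net is sound, because
it is obtained by nesting sequences, parallel branches and loops. It is
free-choice, because only the two loop places have several output transitions,
and these transitions have no other input.

Suppose that a run iterates the loops $w_1$ and $w_2$ times. In the earliest
schedule, the first thread starts its blocks at the times $jE$ for
$j=0,2,\dots,2w_1$, and the second thread for $j=1,3,\dots,2w_2-1$. We call the
block that starts at $jE$ \emph{stage} $j$, and write $a_j$ for its letter. With
$w=\max(w_1,w_2)$ we have $\tmin=(2w+2)E$.

\smallskip\noindent\emph{If all words are read, then $\RT(N)\le k$.}
Given a run, choose the missing letters among $a_1,\dots,a_{2w}$ arbitrarily. A
path for this word gives assignments $\beta_0,\dots,\beta_{2w}$ to $V$, such
that $\beta_j$ satisfies $\varphi_{a_j}$, and $\beta_j(x)=\beta_{j-1}(x')$ for
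$j\ge1$. Take the earliest schedule, but in each stage $j$ give delay $1$ to the
whole track of every literal that is false under $\beta_j$. The makespan is
unchanged.

The extra tasks in the slots $jE+2q$ and $jE+2q+1$ come only from test $q$ of
stage $j$ and, for a link clause, from layer $E+2q$ of stage $j-1$. For a guess
test, the two slots hold at most $3M$ and $M$ extra tasks. For a clause or link
clause with $c$ literals, the first slot holds at most $cM\le3M$. Since one
literal is true, the second holds at most $(c-1)M+(4-c)M=3M$. In addition, every
slot holds at most $2(2|V|+1)=M-1$ other tasks. So the load is at most $k$.

\smallskip\noindent\emph{If $\RT(N)\le k$, then all words are read.}
It suffices to consider a word $a_1\cdots a_{2w}$ of even length. Take the run
with $w_1=w_2=w$ and these letters, and a schedule for it with makespan $\tmin$
and load at most $k$. Each thread needs time $\tmin$ even with unlimited
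resources, so stage $j$ starts at $jE$ and ends at $(j+2)E$. Hence its clock has
delay $0$, and all other delays are $0$ or $1$.

Call a literal \emph{true} in stage $j$ if, on its track, all tasks in the layer
used by its guess test have delay $0$. If $v$ and $\neg v$ were both true, then
$4M>k$ extra tasks would share a slot. If a literal is not true, then all later
layers of its track have delay $1$. So if a clause of $\varphi_{a_j}$ had no
true literal, then $4M$ extra tasks would share the second slot of its test. The
same holds for each link clause between the stages $j-1$ and $j$. Thus the true
literals extend to assignments $\beta_j$ that satisfy $\varphi_{a_j}$, with
$\beta_0(x')=0^r$ and $\beta_j(x)=\beta_{j-1}(x')$. They describe a path labeled
by $a_1\cdots a_{2w}$. \qed
\end{proof}

Theorem~\ref{thm:expspace} follows from Propositions~\ref{prop:upper}
and~\ref{prop:lower} and Lemma~\ref{lem:succinct}.

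\section{Approximating the resource threshold of marked graphs}\label{sec:approx}

We solve a more general problem, in which the start times are subject to
arbitrary time lags, as in project scheduling~\cite{BMR88}.

\begin{definition}
A \emph{project} has tasks $1,\dots,n$ with positive integer durations
$\tau_i\le\taumax$, an origin $0$, an integer deadline $D$, and a set of
\emph{arcs} $(i,j,b)$ with $i,j\in\{0,\dots,n\}$ and $b\in\mathbb Z$. The arcs
include $(0,i,0)$ and $(i,0,\tau_i-D)$ for every task $i$. A \emph{timing} is a
real vector $s=(s_0,\dots,s_n)$ with $s_0=0$ and $s_j-s_i\ge b$ for every arc
$(i,j,b)$. A \emph{schedule} is an integer timing. Its load is defined as
before.
\end{definition}

\begin{theorem}\label{thm:approx}
There is a randomized algorithm with the following property. Given a project
with $n\ge2$ tasks that has a schedule, it computes in expected polynomial time
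a number $k$ and a schedule of load
\[
O\bigl(k\cdot\log^4n\cdot\log(n\taumax)\bigr),
\]
such that no schedule has load less than $k$.
\end{theorem}

A sound workflow marked graph is acyclic and has a single run $\Pi$, which is
isomorphic to the net. Taking $D=\tmin(\Pi)$ and an arc $(i,j,\tau_i)$ for all
tasks $i\prec j$, we obtain:

\begin{corollary}
The resource threshold of a sound workflow marked graph with $n$ tasks can be
approximated within $O(\log^4n\cdot\log(n\taumax))$ in expected polynomial time.
For polynomially bounded durations the ratio is $O(\log^5n)$.
\end{corollary}

\subsection{The slack metric}

Let $s$ be a timing. The \emph{slack} of an arc $(i,j,b)$ is $s_j-s_i-b\ge0$. In
this section, paths may traverse arcs in either direction. We write
$\sigma_s(\gamma)$ for the total slack of a path $\gamma$, which is an affine
function of $s$. Let $d_s(i,j)$ be the least slack of a path between $i$ and
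$j$. Then $d_s$ is a pseudometric on $\{0,\dots,n\}$ of diameter at most $2D$. A
function $h$ is \emph{$\kappa$-Lipschitz} if $|h(i)-h(j)|\le\kappa\,d_s(i,j)$
for all $i,j$.

\begin{lemma}\label{lem:lipschitz}
If $h$ is $1$-Lipschitz, then
$i\mapsto\lfloor s_i+h(i)\rfloor-\lfloor h(0)\rfloor$ is a schedule.
\end{lemma}

\begin{proof}
For an arc $(i,j,b)$ we have $h(i)-h(j)\le d_s(i,j)\le s_j-s_i-b$, and so
$s_j+h(j)\ge s_i+h(i)+b$. Since $b$ is an integer, this inequality survives
rounding down. \qed
\end{proof}

Tasks at distance $R$ can thus be moved by up to $R$ relative to each other. We
look for a timing in which this freedom is enough to remove all congestion.

\begin{definition}
For a task $c$, a real number $t$ and $R\in\{1,2,4,\dots\}$, let $A(c,t,R)$ be
the set of tasks $i$ such that $d_s(i,c)\le R$ and $[s_i,s_i+\tau_i]$ intersects
$[t,t+3R]$. The timing $s$ is \emph{$k$-spread} if for all $c$, $t$ and $R$,
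\begin{equation}\label{eq:spread}
\sum_{i\in A(c,t,R)}\min(\tau_i,R)\le22kR.
\end{equation}
\end{definition}

\subsection{Spread timings can be found by linear programming}

Condition~\eqref{eq:spread} is not convex. However, every violation yields a
linear inequality that separates $s$ from all schedules of load at most $k$.
This lets us use the round-or-cut method~\cite{CFLP00}.

\begin{lemma}\label{lem:cut}
Given a project and an integer $k\ge1$, one can in polynomial time either find a
$k$-spread timing, or conclude that no schedule has load at most $k$.
\end{lemma}

\begin{proof}
Condition~\eqref{eq:spread} holds trivially for $R>n\taumax$. For fixed $c$ and
$R$, its left side is maximal at one of the points $t=s_i+\tau_i$. So we can
test the condition in polynomial time.

Suppose that a timing $s$ violates it for some $c,t,R$. Write $A=A(c,t,R)$,
$w_i=\min(\tau_i,R)$ and $W=\sum_{i\in A}w_i>22kR$. For each $i\in A$ choose a
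simple path $\gamma_i$ from $c$ to $i$ with $\sigma_s(\gamma_i)\le R$. Then $s$
violates the following linear inequality in the variable $x$:
\begin{equation}\label{eq:cut}
\sum_{i\in A}w_i\,\sigma_x(\gamma_i)\ge WR+1.
\end{equation}
We claim that every schedule $x$ of load at most $k$ satisfies it.

Along an arc $(i,j,b)$, the function $x-s$ changes by the difference of the two
slacks. Summing along $\gamma_i$ gives
\[
|(x_i-s_i)-(x_c-s_c)|\le\sigma_x(\gamma_i)+\sigma_s(\gamma_i).
\]
Let $A'$ be the set of $i\in A$ with $\sigma_x(\gamma_i)\le2R$. For these tasks
the right side is at most $3R$. So their intervals $[x_i,x_i+\tau_i]$ all
intersect one interval of length $9R$. Extend this interval by $R$ at both ends.
Each $i\in A'$ is executed inside the extension for at least $w_i$ time units,
whence $\sum_{i\in A'}w_i\le11kR<W/2$. The tasks of $A\setminus A'$ therefore
have weight more than $W/2$, and the left side of~\eqref{eq:cut} exceeds $WR$.
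It is an integer, so the claim follows.

Inequality~\eqref{eq:cut} has integer coefficients, and its encoding length is
bounded by a polynomial in the input size, independently of $s$. Let $Q$ be the
polytope of all timings that satisfy every inequality obtainable in this way.
Then $Q$ contains all schedules of load at most $k$, and every point of $Q$ is
$k$-spread. Given a separation oracle and a bound on the encoding length of the
inequalities, the ellipsoid method finds a point of a polytope, or reports that
it is empty, in polynomial time~\cite[Chapter~6]{GLS88}. We run it on $Q$, and
stop if a query point is a $k$-spread timing. Every other query is answered by a
violated arc constraint or by~\eqref{eq:cut}. \qed
\end{proof}

\subsection{Spread timings can be rounded}

An \emph{ultrametric} is a metric $\rho$ with
$\rho(i,j)\le\max(\rho(i,c),\rho(c,j))$ for all $i,j,c$. We use the following
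theorem of Mendel and Naor~\cite{MN07}. Given a metric space $(X,d)$ and
$\beta\ge1$, a randomized polynomial-time algorithm finds a set $Y\subseteq X$
of expected size at least $|X|^{1-1/\beta}$, together with an ultrametric $\rho$
on $Y$ such that $d\le\rho\le O(\beta)\,d$.

\begin{lemma}\label{lem:round}
From a $k$-spread timing $s$ one can compute, in expected polynomial time, a
schedule of load $O(k\log^4n\log(n\taumax))$.
\end{lemma}

\begin{proof}
Write $d=d_s$ and $\lambda=\lceil\log_2n\rceil$.

\smallskip\noindent\emph{Groups and clusters.}
Identify tasks at distance $0$, and apply the theorem above with
$\beta=\lambda$. With constant probability, $Y$ contains at least a quarter of
the points. We repeat until it does, remove $Y$, and continue with the remaining
points. This partitions the tasks into $G=O(\log n)$ \emph{groups}. Each group
carries a (pseudo-)ultrametric $\rho$ with $d\le\rho\le\alpha d$, where
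$1\le\alpha=O(\log n)$.

Within a group, the relation $\rho(i,j)\le2^\ell$ is an equivalence. We call its
classes \emph{$\ell$-clusters}, for $\ell=0,\dots,L$, where
$L=\lceil\log_2(2\alpha D)\rceil$. The clusters form a tree, whose root is the
whole group. Clusters of different levels count as different, even if they are
equal as sets.

\smallskip\noindent\emph{Random shifts.}
Put $\varepsilon=1/\lceil2\alpha G\rceil$. For every $\ell$-cluster $C$ of every
group, choose independently and uniformly a \emph{shift}
\[
\xi_C\in\{0,\varepsilon,2\varepsilon,\dots,(2^\ell-1)\varepsilon\}.
\]
For a task $i$ of group $g$, let $h_g(i)$ be the sum of the shifts of the
clusters containing $i$. Let $i,j$ be in group $g$, and let $\ell$ be the lowest
level at which they share a cluster. If $\ell=0$, then $h_g(i)=h_g(j)$.
Otherwise $\rho(i,j)>2^{\ell-1}$, and
\[
|h_g(i)-h_g(j)|<\varepsilon2^\ell<2\varepsilon\alpha\,d(i,j)\le d(i,j)/G.
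\]
So $h_g$ is $(1/G)$-Lipschitz on its group. McShane's formula~\cite{McShane34},
$h_g(j)=\min_i\bigl(h_g(i)+d(i,j)/G\bigr)$ with $i$ ranging over the group,
extends it to a $(1/G)$-Lipschitz function on $\{0,\dots,n\}$. Then
$h=\sum_gh_g$ is $1$-Lipschitz, and Lemma~\ref{lem:lipschitz} turns it into a
schedule. It remains to bound the load.

\smallskip\noindent\emph{Expected load.}
Fix a group $g$, and condition on the shifts of all other groups. This fixes the
$1$-Lipschitz function $h'=h-h_g$. For a task $i$ of the group, let $y_i^\ell$
be $s_i+h'(i)$ plus the shifts of its clusters of levels $0,\dots,\ell$. For
real $t$, say that $i$ \emph{covers $t$ at level $\ell$} if
$y_i^\ell<t\le y_i^\ell+\tau_i$, and let $\pi_i^\ell(t)$ be the probability of
this event. For an $\ell$-cluster $C$, let $Y_C(t)$ be the number of its tasks
that cover $t$ at level $\ell$.

Put $\mu=44k/\varepsilon$. We claim that for every $\ell$-cluster $C$ and every
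$t$,
\begin{equation}\label{eq:mean}
Y_C(t)\le\mu\quad\text{if }\ell=0,
\qquad\qquad
\sum_{i\in C}\pi_i^{\ell-1}(t)\le\mu\quad\text{if }\ell\ge1.
\end{equation}
Let $R=2^\ell$ and $c\in C$. Every $i\in C$ satisfies $d(i,c)\le R$, and so
$|h'(i)-h'(c)|\le R$. The shifts relevant to~\eqref{eq:mean} add up to a number
in $[0,R]$. Hence only tasks of $A(c,\,t-h'(c)-2R,\,R)$ can contribute. For
$\ell=0$ there are at most $22k$ such tasks, by~\eqref{eq:spread}. For
$\ell\ge1$, the shift of level $\ell-1$ takes $R/2$ values, and a half-open
interval of length $\tau_i$ contains at most $\tau_i/\varepsilon$ of them. Thus
\[
\pi_i^{\ell-1}(t)\le\min\Bigl(1,\frac{2\tau_i}{\varepsilon R}\Bigr)
\le\frac{2\min(\tau_i,R)}{\varepsilon R},
\]
and~\eqref{eq:spread} gives the claim.

\smallskip\noindent\emph{Concentration.}
For each cluster of positive level, designate one child with the most tasks, and
call the other children \emph{light}. For $i\in C$, let $\omega(i,C)$ be the
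number of light clusters strictly below $C$ that contain $i$. A light cluster
has at most half as many tasks as its parent, so $\omega(i,C)\le\lambda$. Put
$\theta=1/(6\lambda\mu)$. We show by induction on $\ell$ that for every
$\ell$-cluster $C$ and every real $t$,
\begin{equation}\label{eq:mgf}
\phi_C(t):=\Ex\bigl[\exp(\theta Y_C(t))\bigr]-1
\le2\theta\sum_{i\in C}\exp\bigl(\omega(i,C)/\lambda\bigr)\,\pi_i^\ell(t).
\end{equation}
For $\ell=0$, the value $Y_C(t)$ is not random and $\theta Y_C(t)\le1$. So
\eqref{eq:mgf} follows from $\exp(z)-1\le2z$ for $0\le z\le1$.

Let $\ell\ge1$, and let $C_1,\dots,C_r$ be the children of $C$, where $C_1$ is
the designated one. By the induction hypothesis and~\eqref{eq:mean}, every real
$u$ satisfies $\sum_a\phi_{C_a}(u)\le6\theta\mu=1/\lambda$. Consequently,
\begin{align*}
\prod_{a=1}^r\bigl(1+\phi_{C_a}(u)\bigr)-1
&=\sum_{a=1}^r\phi_{C_a}(u)\prod_{a'<a}\bigl(1+\phi_{C_{a'}}(u)\bigr)\\
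&\le\phi_{C_1}(u)+\exp(1/\lambda)\sum_{a=2}^r\phi_{C_a}(u).
\end{align*}
We have $Y_C(t)=\sum_aY_{C_a}(t-\xi_C)$, and the summands are independent once
$\xi_C$ is fixed. So $\phi_C(t)$ is the expectation of the left side at
$u=t-\xi_C$. Apply the induction hypothesis to the right side. The factor
$\exp(1/\lambda)$ accounts for the increase of $\omega$ on the light children,
and $\Ex[\pi_i^{\ell-1}(t-\xi_C)]=\pi_i^\ell(t)$. This proves~\eqref{eq:mgf}.

\smallskip\noindent\emph{The load.}
Let $C$ be the root. Each task $i$ covers exactly $\tau_i$ integers at level
$L$, so~\eqref{eq:mgf} gives
\[
\sum_{t\in\mathbb Z}\phi_C(t)\le6\theta\sum_{i\in C}\tau_i\le n\taumax.
\]
Put $Z=\theta^{-1}\ln(1+2Gn\taumax)$. By Markov's inequality, the probability
that $Y_C(t)\ge Z$ for some integer $t$ is at most
$n\taumax/(\exp(\theta Z)-1)=1/(2G)$.

A task started at $\lfloor y_i^L\rfloor$ occupies slot $t-1$ iff it covers $t$
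at level $L$, and subtracting $\lfloor h(0)\rfloor$ from all start times does
not change the load. So with probability at least $1/2$, every group has load
less than $Z$. The total load is then less than
\[
GZ=O\bigl(G\cdot\lambda\cdot k\alpha G\cdot\log(n\taumax)\bigr)
=O\bigl(k\log^4n\log(n\taumax)\bigr).
\]
We compute the load, and draw new shifts if it is too large. \qed
\end{proof}

To prove Theorem~\ref{thm:approx}, apply Lemma~\ref{lem:cut} for $k=1,2,\dots$
until it returns a timing, which happens for some $k\le n$. No schedule has load
less than this $k$, and Lemma~\ref{lem:round} provides the required schedule.

\subsection{A polylogarithmic loss is necessary}

\begin{theorem}\label{thm:hard}
Consider sound workflow marked graphs with $n$ tasks, all of duration $1$.
\begin{itemize}
\item[(a)] Approximating the resource threshold within any constant factor is
NP-hard.
\item[(b)] For $0<\varepsilon<1/5$, no polynomial-time algorithm approximates it
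within $(\log n)^{1/5-\varepsilon}$, unless NP has randomized
quasi-polynomial-time algorithms.
\end{itemize}
\end{theorem}

The proof, given in the Appendix, is a reduction from graph coloring. Every
vertex becomes a track, its color becomes the delay of the track, and a
monochromatic clique becomes a peak of the load. The use of cliques and Ramsey's
theorem follows Chekuri and Khanna's lower bound for vector
scheduling~\cite{CK04}. For related lower bounds on the makespan with dedicated
machines, see Guruswami, Ren and Tang~\cite{GRT26}.

\section{Conclusion}\label{sec:concl}

The resource threshold of a sound free-choice workflow net can be computed, but
the problem is EXPSPACE-complete. For deterministic workflows with polynomially
bounded durations, the best ratio achievable in randomized polynomial time is
polylogarithmic: it is $O(\log^5n)$ and, under a standard assumption, exceeds
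$(\log n)^{1/5-\varepsilon}$.

We have not determined the exponent. We also do not know whether the factor
$\log\taumax$ or the randomization can be removed. Finally, our approximation
algorithm applies to each single run of a workflow with choices, but it does not
bound the maximum over all runs. It would be interesting to know how much easier
approximating this maximum is than computing it.

\begin{thebibliography}{99}

\bibitem{Aalst97} van der Aalst, W.M.P.: Verification of workflow nets. In:
ICATPN (1997)

\bibitem{BMR88} Bartusch, M., M\"ohring, R.H., Radermacher, F.J.: Scheduling
project networks with resource constraints and time windows. Ann. Oper. Res. 16
(1988)

\bibitem{BVT16} Botezatu, M., V\"olzer, H., Thiele, L.: The complexity of
deadline analysis for workflow graphs with multiple resources. In: BPM (2016)

\bibitem{CFLP00} Carr, R.D., Fleischer, L.K., Leung, V.J., Phillips, C.A.:
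Strengthening integrality gaps for capacitated network design and covering
problems. In: SODA (2000)

\bibitem{CK04} Chekuri, C., Khanna, S.: On multidimensional packing problems.
SIAM J. Comput. 33(4) (2004)

\bibitem{CGKN04} Chuzhoy, J., Guha, S., Khanna, S., Naor, J.: Machine
minimization for scheduling jobs with interval constraints. In: FOCS (2004)

\bibitem{DE95} Desel, J., Esparza, J.: Free Choice Petri Nets. Cambridge
University Press (1995)

\bibitem{Esparza98} Esparza, J.: Decidability and complexity of Petri net
problems -- an introduction. In: Lectures on Petri Nets I, LNCS 1491 (1998)

\bibitem{ENRS00} Even, G., Naor, J., Rao, S., Schieber, B.: Divide-and-conquer
approximation algorithms via spreading metrics. J. ACM 47(4) (2000)

\bibitem{FFV15} Favre, C., Fahland, D., V\"olzer, H.: The relationship between
workflow graphs and free-choice workflow nets. Inf. Syst. 47 (2015)

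\bibitem{Feige00} Feige, U.: Approximating the bandwidth via volume respecting
embeddings. J. Comput. Syst. Sci. 60(3) (2000)

\bibitem{FB73} Fern\'andez, E.B., Bussell, B.: Bounds on the number of
processors and time for multiprocessor optimal schedules. IEEE Trans. Comput.
C-22(8) (1973)

\bibitem{Graham66} Graham, R.L.: Bounds for certain multiprocessing anomalies.
Bell Syst. Tech. J. 45(9) (1966)

\bibitem{GLS88} Gr\"otschel, M., Lov\'asz, L., Schrijver, A.: Geometric
Algorithms and Combinatorial Optimization. Springer (1988)

\bibitem{GRT26} Guruswami, V., Ren, X., Tang, S.: Inapproximability of
unique-machine precedence scheduling for unit-length jobs. arXiv:2607.26590
(2026)

\bibitem{Hu61} Hu, T.C.: Parallel sequencing and assembly line problems. Oper.
Res. 9(6) (1961)

\bibitem{KP06} Khot, S., Ponnuswami, A.K.: Better inapproximability results for
MaxClique, chromatic number and Min-3Lin-Deletion. In: ICALP (2006)

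\bibitem{LMR94} Leighton, F.T., Maggs, B.M., Rao, S.B.: Packet routing and
job-shop scheduling in $O(\text{congestion}+\text{dilation})$ steps.
Combinatorica 14(2) (1994)

\bibitem{McShane34} McShane, E.J.: Extension of range of functions. Bull. Amer.
Math. Soc. 40 (1934)

\bibitem{MN07} Mendel, M., Naor, A.: Ramsey partitions and proximity data
structures. J. Eur. Math. Soc. 9(2) (2007)

\bibitem{MS72} Meyer, A.R., Stockmeyer, L.J.: The equivalence problem for
regular expressions with squaring requires exponential space. In: SWAT (1972)

\bibitem{MEV18} Meyer, P.J., Esparza, J., V\"olzer, H.: Computing the
concurrency threshold of sound free-choice workflow nets. In: TACAS (2018)

\bibitem{SSW94} Shmoys, D.B., Stein, C., Wein, J.: Improved approximation
algorithms for shop scheduling problems. SIAM J. Comput. 23(3) (1994)

\bibitem{Yaw26} Yaw, S.: A cube-root approximation bound for nonpreemptive
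machine minimization. arXiv:2612.14259 (2026)

\bibitem{Zuckerman07} Zuckerman, D.: Linear degree extractors and the
inapproximability of Max Clique and Chromatic Number. Theory Comput. 3 (2007)

\end{thebibliography}

\appendix
\section*{Appendix}

\noindent{\bf Lemma~\ref{lem:succinct}.}
\emph{It is EXPSPACE-hard to decide whether a succinct automaton reads all
words.}

\begin{proof}
Fix a deterministic one-tape Turing machine that decides an EXPSPACE-complete
language in exponential space. Write its computation on a given input as an
infinite word, by concatenating delimited configurations of one exponential
length $S$ and repeating the halting configuration forever. The control state is
attached to the scanned cell. Call a letter \emph{accepting} if it carries the
accepting state.

The first $S+1$ letters can be computed from their position by a polynomial-size
circuit. Each later letter, at position $i$, is a fixed function of the letters
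at the positions $i-S-1$, $i-S$ and $i-S+1$. In an arbitrary word, call a letter
\emph{wrong} if it violates these rules. The words without wrong letters are
exactly the prefixes of the computation.

The automaton may skip letters, and may at any time try to find a wrong one. For
this it needs only a counter up to $S+1$ and memory for three letters. When it
reads the letter it has chosen to check and finds it wrong, it moves to a sink
state that reads everything. Apart from moves into and inside the sink, it has
no transitions on accepting letters.

The automaton fails to read a word iff the word contains an accepting letter
with no wrong letter at or before its position. Such a word exists iff the
machine accepts. States have polynomially many bits, and the transition relation
for each letter is computed by a polynomial-size circuit. Introducing a variable
of $y$ for each gate turns this circuit into the formula $\varphi_a$. \qed
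\end{proof}

\noindent{\bf Theorem~\ref{thm:hard}.}
\emph{For sound workflow marked graphs with $n$ unit tasks, (a) approximating
the resource threshold within any constant factor is NP-hard, and (b) for
$0<\varepsilon<1/5$, no polynomial-time algorithm approximates it within
$(\log n)^{1/5-\varepsilon}$, unless NP has randomized quasi-polynomial-time
algorithms.}

\begin{proof}
We use two results on the chromatic number $\chi$ of graphs with $\nu$ vertices.
Zuckerman~\cite{Zuckerman07} showed that approximating $\chi$ within
$\nu^{1-\eta}$ is NP-hard for every $\eta>0$. Khot and Ponnuswami~\cite{KP06}
showed that, for every $\eta>0$, it cannot be approximated within
$\nu/2^{(\log\nu)^{3/4+\eta}}$ unless NP has randomized quasi-polynomial-time
algorithms. Their proof is a randomized quasi-polynomial reduction, so it also
excludes approximation algorithms that run in quasi-polynomial time.

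Let $g\ge3$. By the Ramsey bound $R(g,s)\le s^{g-1}$, a graph with $x$ vertices
and no $g$-clique has an independent set of size $\lfloor x^{1/g}\rfloor$.
Removing such sets repeatedly shows that a graph with at most $\nu$ vertices and
no $g$-clique has chromatic number $O(\nu^{1-1/g})$, with an absolute constant.

\smallskip\noindent\emph{The net.}
Let $H$ be a graph with $\nu$ vertices, and put
$K=\lfloor\nu^{1/(3g)}\rfloor$ and $M=\nu+1$. We may assume that $H$ has a
$g$-clique, since otherwise the bound on $\chi(H)$ used below holds already.
List all $g$-cliques, and repeat this list $K$ times. We call the repetitions
\emph{rounds}, and denote the resulting sequence by $Q_0,\dots,Q_{z-1}$.

The net $N$ is a single block between an input and an output place of
duration $0$. It has a clock track with $zK+K-1$ layers, and a track with $zK$
layers for each vertex. Layer $jK$ of the track of $v$ has $M$ extra places if
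$v\in Q_j$. There are no other extra places. The net has size $\nu^{O(g)}$. In a
schedule of least makespan, the delays on the vertex tracks lie in
$\{0,\dots,K-1\}$.

\smallskip\noindent\emph{If $\chi(H)\le K$, then $\RT(N)\le2M$.}
Color $H$ with $0,\dots,K-1$, and delay the whole track of each vertex by its
color. The vertices of a clique have distinct colors, so each slot holds at most
$M$ extra tasks. It also holds at most $\nu+1=M$ basic tasks.

\smallskip\noindent\emph{If $\RT(N)<gM$, then $\chi(H)=O(\nu^{1-1/(3g)})$.}
Take a schedule of least makespan with load less than $gM$. The delay on a
vertex track increases by at most $K-1$ in total. So for each vertex there is a
round during which all tasks of its track have the same delay. Classify the
vertices by this round and this delay, which gives at most $K^2$ classes. If a
class contained a $g$-clique, then the $gM$ extra tasks of this clique in that
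round would share a slot. Hence no class contains one, and
$\chi(H)=O(K^2\nu^{1-1/g})=O(\nu^{1-1/(3g)})$.

\smallskip\noindent\emph{Consequences.}
An algorithm that approximates $\RT(N)$ within a factor less than $g/2$
establishes either $\RT(N)<gM$ or $\RT(N)>2M$. In the first case we know that
$1\le\chi(H)=O(\nu^{1-1/(3g)})$. In the second we know that
$\nu^{1/(3g)}<\chi(H)\le\nu$. So we can approximate $\chi(H)$ within
$O(\nu^{1-1/(3g)})$ in time $\nu^{O(g)}$.

For constant $g$, Zuckerman's theorem now gives (a). For (b), take
$g=\lceil(\log\nu)^{1/4-\varepsilon}\rceil$. Then $\log n=O((\log\nu)^{5/4})$,
and so $(\log n)^{1/5-\varepsilon}=o(g)$. We obtain a quasi-polynomial-time
approximation of $\chi$ within $\nu/2^{\Omega((\log\nu)^{3/4+\varepsilon})}$,
and the theorem of Khot and Ponnuswami applies with $\eta=\varepsilon/2$. \qed
\end{proof}

\end{document}
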